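\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rema}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\title{A short proof of global existence below the energy space for the critical generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Farah's theorem that $u_t+u_{xxx}+(u^5)_x=0$ is globally well-posed in $H^s(\R)$, $s>3/5$, with a polynomial bound on the norm, when the mass is below that of the ground state. One identity in physical space replaces the Bourgain spaces and the analysis of frequency cases. The argument works for every $s>3/7$.
\end{abstract}

\section{Introduction}

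This note concerns real-valued solutions of the initial value problem (IVP)
\begin{equation}\label{KdV}
\left\{
\begin{array}{l}
u_t+u_{xxx}+(u^5)_x=0,\qquad x\in\R,\ t>0,\\
u(x,0)=u_0(x).
\end{array}\right.
\end{equation}

Kenig, Ponce and Vega \cite{KPV} solved \eqref{KdV} locally in time in $H^s(\R)$, $s\geq0$. The flow preserves the $L^2$ norm and, for $H^1$ data, the energy
\[
E(u)=\frac12\|u_x\|_{L^2}^2-\frac16\|u\|_{L^6}^6 .
\]
Let $Q(x)=(3\,\mathrm{sech}^2(2x))^{1/4}$ be the ground state. Weinstein's inequality \cite{W} states that
\begin{equation}\label{GN}
\|f\|_{L^6}^6\leq 3\left(\frac{\|f\|_{L^2}}{\|Q\|_{L^2}}\right)^4\|f_x\|_{L^2}^2,\qquad f\in H^1(\R).
\end{equation}
Hence $H^1$ solutions are global and bounded in $H^1$ whenever
\begin{equation}\label{SA}
\|u_0\|_{L^2}<\|Q\|_{L^2}.
\end{equation}

Under the same condition, Fonseca, Linares and Ponce \cite{FLP} reached $s>3/4$ with Bourgain's splitting of the data \cite{B}. Farah \cite{F} then used the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1} to reach $s>3/5$. His theorem includes the bound
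\begin{equation}\label{Fb}
\sup_{t\in[0,T]}\|u(t)\|_{H^s}^2\leq C(1+T)^{\frac{1-s}{5s-3}+},
\end{equation}
which is to be read for $s\leq1$. Miao, Shao, Wu and Xu \cite{MSWX} obtained $s>6/13$ by adding a correction term and a resonant decomposition to his argument. A recent preprint of Zhang, Liu and Li \cite{ZLL} obtains the stronger conclusion of global existence and scattering for all $L^2$ data satisfying \eqref{SA}; see also \cite{SR}. The proof in \cite{ZLL} combines a new rigidity theorem with the concentration compactness reduction of \cite{KKSV} and Dodson's scattering theorem for the Schr\"odinger equation \cite{D1}.

Our purpose is to prove Farah's theorem by simpler means. We use only \eqref{GN} and the local theory of \cite{KPV}, and we obtain the following form of the result.

\begin{theo}\label{T1}
Let $s>3/7$. The IVP \eqref{KdV} is globally well-posed for data in $H^s(\R)$ satisfying \eqref{SA}. If $s\leq1$, then for every $T>0$
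\begin{equation}\label{pb}
\sup_{t\in[0,T]}\|u(t)\|_{H^s}^2\leq C(1+T)^{\frac{2s(1-s)}{7s-3}},
\end{equation}
with $C$ determined by $s$, $\|u_0\|_{H^s}$ and the gap in \eqref{SA}.
\end{theo}

For $3/5<s\leq1$ the bound \eqref{pb} implies \eqref{Fb}, because
\[
(7s-3)-2s(5s-3)=(10s-3)(1-s)\geq0 .
\]
The dependence of $C$ on the gap is left implicit in \cite{F}. It cannot be removed (Remark \ref{Rgap}).

As in the $I$-method, we follow the energy of the frequencies below a large number $N$. Every term in its time derivative has two factors of high frequency. So its increment is essentially at most $N^3\iint u^4(u_{>N})^2$, where $u_{>N}$ is the high-frequency part of $u$. One expects a fast wave to cross the slow part of the solution only once, which suggests estimating this integral on the whole time interval at one stroke. We do so with Kato's smoothing identity \cite{K}, taking as weight the primitive of the low-frequency mass density. The gain is large enough that no further cancellation is needed. This removes the $X_{s,b}$ spaces, the multiplier estimates, the nine frequency cases and the modified Cauchy problem of \cite{F}.

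The tools are borrowed. The weighted identity is of the interaction Morawetz type introduced in \cite{CKSTT2}. Planchon and Vega \cite{PV} derived bilinear estimates from such identities; for KdV-type equations see Tao \cite{T} and Tu and Zhou \cite{TZ}. Applying them to the low frequencies of a nonlinear solution on long intervals, with an induction on the frequency, is an idea of Dodson \cite{D2}. The work closest to ours in method is his combination of long-time estimates with the $I$-method for Schr\"odinger equations \cite{D3,D4}. From Ifrim and Tataru \cite{IT} we take the device of making bilinear bounds uniform under translation of one factor. Our contribution is to reduce the problem for \eqref{KdV} to a recursion for a single space-time integral (Lemma \ref{Lrec}).

Section 2 fixes the notation and states the quoted results. Section 3 defines the modified energy and bounds its increment by that integral. The integral is estimated in Section 4, and Theorem \ref{T1} is deduced in Section 5.

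\section{Notations and preliminaries}

Fix $m<\|Q\|_{L^2}$. All solutions below satisfy $\|u_0\|_{L^2}\leq m$. Unless we say otherwise, the constants in $\lesssim$ and $\sim$ depend only on $m$. The Fourier transform in $x$ is normalized to be unitary, and the \emph{spectrum} of $f$ is the support of $\widehat f$. The symbol $\iint$ and the norms $L^p_{x,t}$ refer to $\R\times[0,T]$. For a time interval $I$, the norm $L^p_xL^q_I$ is taken first in $t\in I$ and then in $x$, and
\[
\|f\|_{S(I)}=\|f\|_{L^5_xL^{10}_I}+\|f_x\|_{L^\infty_xL^2_I}.
\]

We quote two results of \cite{KPV}. For (b) in this form, see \cite[Lemma 2.1]{KKSV}.

\begin{theo}\label{TK}
\emph{(a)} Given $s,B>0$ there is $\delta>0$ such that, for $\|u_0\|_{H^s}\leq B$, the IVP \eqref{KdV} has a unique solution in $C([0,\delta];H^s)\cap L^5_xL^{10}_{[0,\delta]}$, depending continuously on $u_0$. If also $u_0\in H^{s'}$ with $s'>s$, then $u\in C([0,\delta];H^{s'})$.

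\emph{(b)} If $f_t+f_{xxx}=F_x$ on a compact time interval $I$ and $t_0\in I$, then
\begin{equation}\label{lin}
\|f\|_{S(I)}\lesssim\|f(t_0)\|_{L^2}+\|F\|_{L^1_xL^2_I}.
\end{equation}
\end{theo}

Part (a), the conservation laws and \eqref{GN} already give Theorem \ref{T1} for $s\geq1$. In particular, data in $H^\infty=\bigcap_kH^k$ produce solutions in $C^\infty([0,\infty);H^\infty)$. We call these solutions \emph{smooth}. For them all the integrals below are finite and all the integrations by parts are legitimate.

Choose a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $K>0$ let $P_K$ be the multiplier with symbol $\chi(\xi/K)$, and put $f_{\leq K}=P_Kf$ and $f_{>K}=f-P_Kf$.

We write $F=\OO(f_1\cdots f_k)$ if
\[
|F(x,t)|\leq\int_{\R^k}\prod_{j=1}^k|f_j(x+y_j,t)|\,d\mu(y)
\]
for a positive measure $\mu$, independent of $(x,t)$, of total mass $\lesssim1$. Powers count as repeated factors. Such bounds can be added, multiplied and substituted into one another. They are preserved by translations and by convolution with kernels bounded in $L^1$, such as those of the $P_K$. Thus $f_{\leq K}$ and $f_{>K}$ are $\OO(f)$. Moreover, with absolute constants,
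\begin{equation}\label{Bern}
\begin{array}{ll}
f_x=K\,\OO(f)&\text{if the spectrum of $f$ lies in }\{|\xi|\leq K\},\\[3pt]
f=K^{-1}\OO(f_x)&\text{if the spectrum of $f$ lies in }\{|\xi|\geq K\}.
\end{array}
\end{equation}
This follows by scaling, since the symbols $i\xi\chi(\xi)$ and $(1-\chi(2\xi))/(i\xi)$ belong to $H^1(\R)$ and therefore have integrable kernels.

If $u$ solves \eqref{KdV}, then $w=u_{\leq K}$ solves
\begin{equation}\label{low}
w_t+w_{xxx}+(w^5+R_K)_x=0,\qquad R_K=(u^5)_{\leq K}-(u_{\leq K})^5 .
\end{equation}

\begin{lemm}\label{Lhigh}
If $K\geq10J$, then $u_{>K}=\OO(u_{>J})$, and both $(u^5)_{>K}$ and $R_K$ are $\OO(u^4u_{>J})$.
\end{lemm}

\noindent\textbf{Proof.} The operator $1-P_K$ annihilates $u_{\leq J}$ and $(u_{\leq J})^5$. Hence $u_{>K}=(1-P_K)u_{>J}$ and
\[
(u^5)_{>K}=(1-P_K)\big(u^5-(u_{\leq J})^5\big),\qquad R_K=\big(u^5-(u_{\leq K})^5\big)-(u^5)_{>K}.
\]
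Now factor the two differences of fifth powers. \fim

\section{Modified energy functional}

For $N>0$ define
\[
A_N(f)=\big\|\min(|\xi|,N)\widehat f\,\big\|_{L^2},\qquad
E_N(f)=E(f_{\leq N})+\frac{N^2}{2}\left(\|f\|_{L^2}^2-\|f_{\leq N}\|_{L^2}^2\right).
\]
If $\|f\|_{L^2}\leq m$, then $E(f_{\leq N})\sim\|\partial_xf_{\leq N}\|_{L^2}^2$ by \eqref{GN}, and Plancherel's theorem gives
\begin{equation}\label{coer}
E_N(f)\sim A_N(f)^2 .
\end{equation}

In this section and the next we assume that $u$ is a smooth solution, that $N\geq1$, and that
\begin{equation}\label{H}
A_N(u(t))\leq1\qquad\text{for }0\leq t\leq T.
\end{equation}
For these times and for $0<K\leq N$ it follows that
\begin{equation}\label{basic}
\|\widehat u\|_{L^2(|\xi|\geq K)}\leq K^{-1},\qquad \|u_{\leq K}\|_{L^\infty}\lesssim\|u_{\leq K}\|_{H^1}\lesssim1 .
\end{equation}

The integral mentioned in the introduction is $X(K)=\|u_{>K}\|_*^2$, where
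\[
\|f\|_*^2=\sup_{y\in\R}\iint u(x+y,t)^4f(x,t)^2\,dx\,dt .
\]
A product of four translates of $|u|$ is at most the sum of their fourth powers. So the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
\iint|\OO(u^4fg)|\lesssim\|f\|_*\|g\|_* .
\end{equation}

\begin{prop}\label{Pinc}
Under \eqref{H} we have $|E_N(u(T))-E_N(u_0)|\lesssim N^3X(N/20)$.
\end{prop}

\noindent\textbf{Proof.} Put $w=u_{\leq N}$, $a=u_{\leq N/20}$, $b=u_{>N/20}$ and $G(f)=f_{xx}+f^5+N^2f$. Since $\|u\|_{L^2}$ is constant and $\int G(w)(w_{xx}+w^5)_x=0$, equation \eqref{low} gives
\[
-\frac{d}{dt}E_N(u)=\int G(w)w_t=\int\big(G(w)-G(a)\big)_xR_N+\int G(a)_xR_N .
\]
By Lemma \ref{Lhigh}, $R_N=\OO(u^4b)$ and any two of $u,w,a$ differ by $\OO(b)$. Since $w$ and $a$ are bounded, \eqref{Bern} gives
\[
\big(G(w)-G(a)\big)_x=N^3\OO(b),\qquad G(a)_x=N^3\OO(u).
\]
Thus the first integrand on the right is $N^3\OO(u^4b^2)$.

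For the second, note that $G(a)_x$ and $a^4G(a)_x$ have spectrum in $\{|\xi|\leq9N/10\}$. The former is therefore fixed by $P_N$, and the latter is orthogonal to $u-w$. Consequently
\[
\int G(a)_xR_N=\int G(a)_x\big(u^5-w^5-5a^4(u-w)\big).
\]
The last factor equals $(u-w)\sum_{j=0}^4(u^jw^{4-j}-a^4)=\OO(u^3b^2)$. So this integrand is also $N^3\OO(u^4b^2)$. Integrate in time and apply \eqref{CS}. \fim

\section{Almost conservation law}

We now show that $E_N$ changes little over times much shorter than $N^4$.

\begin{prop}\label{Pac}
There is $N_*=N_*(m)$ such that, if $N\geq N_*$ and the smooth solution $u$ satisfies \eqref{H}, then
\begin{equation}\label{ac}
|E_N(u(T))-E_N(u_0)|\lesssim N^{-1}+TN^{-4}.
\end{equation}
\end{prop}

\begin{rema}
The increment per unit time is $N^{-2+}$ in \cite{F} and $N^{-7/2+}$ in \cite{MSWX}. The last computation in the arXiv version of \cite{F} appears to give the exponent in \eqref{Fb} for $\|u(t)\|_{H^s}$ rather than for its square. The rate $N^{-4}$ gives \eqref{Fb} as stated.
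\end{rema}

The proof takes two lemmas, in which we assume \eqref{H} and that $N$ is large. The first only adds up the local theory over short intervals.

\begin{lemm}\label{Lloc}
For $0<K\leq N$,
\begin{equation}\label{loc}
\|u_{>K}\|_{L^6_{x,t}}^6\lesssim(1+T)K^{-7},\qquad
\|\partial_xu_{\leq K}\|_*^2\lesssim1+T,\qquad X(K)\lesssim1+T .
\end{equation}
\end{lemm}

\noindent\textbf{Proof.} Let $\eta>0$ be a small constant and $N\geq1/\eta$. Let $I=[t_0,t_0+\delta]$, with $t_0\in[0,T]$ and $\delta\leq1$. Let $z$ solve $z_t+z_{xxx}=0$ with $z(t_0)=u_{\leq1/\eta}(t_0)$. From $\sup_I|z|\leq|z(t_0)|+\int_I|z_{xxx}|\,dt$ and Bernstein's inequality we get $\|z\|_{L^5_xL^{10}_I}\leq C(\eta)\delta^{1/10}$. Fix $\delta$ so that this is at most $\eta$. Applying \eqref{lin} to $u-z$ and using \eqref{basic}, we find
\[
\|u\|_{L^5_xL^{10}_I}\lesssim\eta+\|u\|_{L^5_xL^{10}_I}^5 .
\]
The same holds on each interval $[t_0,t]\subset I$. By continuity in $t$ we obtain $\|u\|_{L^5_xL^{10}_I}\lesssim\eta$, and then $\|u\|_{S(I)}\lesssim1$ by \eqref{lin}.

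Next apply \eqref{lin} to the difference of solutions $d_y=u-u(\cdot-y)$. By H\"older's inequality the nonlinear term contributes at most $C\eta^4\|d_y\|_{S(I)}$, which is absorbed for small $\eta$. Since $|1-e^{-iy\xi}|\leq(|y|+2/N)\min(|\xi|,N)$, we get
\[
\|d_y\|_{S(I)}\lesssim\|d_y(t_0)\|_{L^2}\leq|y|+2/N .
\]
If $k$ is the kernel of $P_K$, then $u_{>K}=\int k(y)d_y\,dy$ and $\partial_xu_{\leq K}=-\int k'(y)d_y\,dy$. Hence
\[
\|u_{>K}\|_{S(I)}\lesssim K^{-1},\qquad\|\partial_xu_{\leq K}\|_{S(I)}\lesssim1 .
\]
Also $\|u_{>K}\|_{L^\infty_xL^2_I}\lesssim K^{-2}$ by \eqref{Bern}, and $\|\partial_xu_{\leq K}\|_{L^\infty_xL^2_I}\lesssim\|u\|_{S(I)}\lesssim1$. Insert these bounds in
\[
\int_I\int_\R|f_1\cdots f_6|\,dx\,dt\leq\|f_1\|_{L^\infty_xL^2_I}\prod_{j=2}^6\|f_j\|_{L^5_xL^{10}_I},
\]
and cover $[0,T]$ by at most $1+T/\delta$ intervals $I$. This proves the first two estimates in \eqref{loc}. The third follows from $X(K)\lesssim\|u\|_{L^6_{x,t}}^6$, the first estimate with $K=1$, and $\|u_{\leq1}(t)\|_{L^6}\lesssim1$. \fim

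The second lemma is the main step.

\begin{lemm}\label{Lrec}
There is an absolute constant $M\geq10$ such that, for $1\leq K\leq N$,
\begin{equation}\label{rec}
X(K)\lesssim K^{-4}+(1+T)K^{-7}+K^{-1}X(K/M^2).
\end{equation}
\end{lemm}

\noindent\textbf{Proof.} Write $b=u_{>K/M^2}$ and $X'=X(K/M^2)=\|b\|_*^2$. For $L\geq K$ consider
\[
v=u_{>L}-u_{>2L},\qquad Z=\sup_{y\in\R}\|u_{\leq K/M}(\cdot+y)\,v_x\|_{L^2_{x,t}}<\infty .
\]
The spectrum of $v$ lies in $\{L\leq|\xi|\leq4L\}$. So \eqref{basic} gives $\|v(t)\|_{L^2}\leq K^{-1}$ and $\|v(t)\|_{L^\infty}\lesssim L^{1/2}$. Fix $y$, and let $w$ and $R$ be the translates by $y$ of $u_{\leq K/M}$ and $R_{K/M}$. By Lemma \ref{Lhigh} and \eqref{Bern},
\begin{equation}\label{sizes}
v=\OO(b),\qquad R=\OO(u^4b),\qquad F:=v_t+v_{xxx}=L\,\OO(u^4b),
\end{equation}
since $F=-\partial_x\big((u^5)_{>L}-(u^5)_{>2L}\big)$.

Every smooth function $f$ satisfies Kato's identity
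\[
(\partial_t+\partial_x^3)(f^2)=3(f_x^2)_x+2f(f_t+f_{xxx}).
\]
Let $\Phi(x,t)=\int_{-\infty}^xw^2$, so that $0\leq\Phi\leq m^2$. Taking $f=w$, using \eqref{low} and integrating up to $x$, we find
\[
(\partial_t+\partial_x^3)\Phi=3w_x^2-\frac53w^6-2wR+2\int_{-\infty}^xw_xR .
\]
Now take $f=v$. Since $\int\big(\Phi_{xxx}v^2+\Phi(v^2)_{xxx}\big)=0$, we obtain
\begin{equation}\label{Mor}
\begin{split}
\frac{d}{dt}\int\Phi v^2+3\int w^2v_x^2+\frac53\int w^6v^2
&=3\int w_x^2v^2+2\int\big(\Phi vF-v^2wR\big)\\
&\quad+2\int v^2\Big(\int_{-\infty}^xw_xR\Big)dx .
\end{split}
\end{equation}

Integrate \eqref{Mor} over $[0,T]$ and discard the nonnegative term containing $w^6$. The boundary terms are $\lesssim K^{-2}$. We bound the three terms on the right in turn.

By \eqref{Bern}, $w_xv=\frac{K}{ML}\OO(wv_x)$ with an absolute constant. Minkowski's inequality then gives $\|w_xv\|_{L^2_{x,t}}\leq C_0Z/M$, with $C_0$ absolute. We fix $M=\max(10,2C_0)$, so that
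\[
3\iint w_x^2v^2\leq\tfrac34Z^2 .
\]
Since $|vw|\lesssim L^{1/2}\leq L$, \eqref{sizes} and \eqref{CS} give
\[
\iint|\Phi vF-v^2wR|\leq L\iint|\OO(u^4b^2)|\lesssim LX' .
\]
By \eqref{CS} and \eqref{loc}, the last term contributes at most
\[
2K^{-2}\iint|w_xR|\lesssim K^{-2}(1+T)^{1/2}(X')^{1/2}\leq(1+T)K^{-5}+KX' .
\]
Taking the supremum over $y$ turns $3\iint w^2v_x^2$ into $3Z^2$, which absorbs $\frac34Z^2$. Therefore
\[
Z^2\lesssim K^{-2}+(1+T)K^{-5}+LX' .
\]

By \eqref{Bern} again, $\|wv\|_{L^2_{x,t}}\lesssim Z/L$. The functions $v$ with $L=K,2K,4K,\dots$ add up to $u_{>K}$. Summing the geometric series, we get, uniformly in $y$,
\[
\|w\,u_{>K}\|_{L^2_{x,t}}^2\lesssim K^{-4}+(1+T)K^{-7}+K^{-1}X' .
\]
Finally, $u(\cdot+y)^4\lesssim w^2+u_{>K/M}(\cdot+y)^4$, because $w$ is bounded. By H\"older's inequality and \eqref{loc}, the second summand contributes $\lesssim(1+T)K^{-7}$ to $X(K)$. \fim

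\noindent\textbf{Proof of Proposition \ref{Pac}.} Take $N_*\geq20M^{12}$, large enough for Lemma \ref{Lloc}. Apply \eqref{rec} seven times, starting from $K=N/20$. Each value of $K$ that occurs is comparable to $N$, so
\[
X(N/20)\lesssim N^{-4}+(1+T)N^{-7}+N^{-7}X\big(N/(20M^{14})\big)\lesssim N^{-4}+TN^{-7}.
\]
The last step uses the third estimate in \eqref{loc}. Proposition \ref{Pinc} now gives \eqref{ac}. \fim

\section{Global theory}

It remains to remove the assumption \eqref{H} and to rescale.

\begin{lemm}\label{Lboot}
There is $c=c(m)\in(0,1)$ such that, if $u$ is a smooth solution, $N\geq1/c$ and $A_N(u_0)\leq c$, then $A_N(u(t))\leq1$ for $0\leq t\leq cN^4$.
\end{lemm}

\noindent\textbf{Proof.} Let $c<1/N_*$. If $A_N(u(t))$ first reached the value $1$ at a time $T\leq cN^4$, then \eqref{coer} and \eqref{ac} would give
\[
1\lesssim E_N(u(T))\lesssim c^2+N^{-1}+TN^{-4}\leq3c .
\]
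This is false for small $c$. \fim

\noindent\textbf{Proof of Theorem \ref{T1}.} The case $s\geq1$ was settled in Section 2. Let $3/7<s<1$, $\|u_0\|_{L^2}\leq m$, $0<\|u_0\|_{H^s}\leq B$ and $T>0$. Constants may now depend on $m$, $s$ and $B$.

Suppose first that $u$ is smooth. For $\lambda>0$, the function $u_\lambda(x,t)=\lambda^{-1/2}u(x/\lambda,t/\lambda^3)$ is a smooth solution with the same $L^2$ norm, and
\[
A_{N/\lambda}\big(u_\lambda(\lambda^3t)\big)=\lambda^{-1}A_N(u(t)).
\]
Given $N$, choose $\lambda=c^{-1}A_N(u_0)\lesssim N^{1-s}$. Lemma \ref{Lboot}, applied to $u_\lambda$ with parameter $N/\lambda$, shows that
\begin{equation}\label{AN}
A_N(u(t))\leq c^{-1}A_N(u_0)\qquad\text{for }0\leq t\leq T,
\end{equation}
provided that $\lambda\leq cN$ and $\lambda^7T\leq cN^4$. Since $4-7(1-s)=7s-3>0$, both conditions hold for all
\[
N\geq N_0:=C_1(1+T)^{\frac1{7s-3}},
\]
where $C_1=C_1(m,s,B)$ is large.

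To recover the $H^s$ norm we use the identity
\begin{equation}\label{int}
\int_0^\infty\min(r,N)^2N^{2s-3}\,dN=\frac{r^{2s}}{2s(1-s)},\qquad r\geq0 .
\end{equation}
With $r=|\xi|$ it gives $\|f\|_{\dot H^s}^2\sim\int_0^\infty A_N(f)^2N^{2s-3}\,dN$. Take $f=u(t)$, $0\leq t\leq T$. By \eqref{AN}, the range $N\geq N_0$ contributes $\lesssim\|u_0\|_{\dot H^s}^2$. For $N\leq N_0$ we have
\[
A_N(u(t))\leq\min\big(mN,A_{N_0}(u(t))\big)\lesssim\min(N,N_0^{1-s}).
\]
By \eqref{int} with $r=N_0^{1-s}$, this range contributes $\lesssim N_0^{2s(1-s)}$. Together with $\|u(t)\|_{L^2}\leq m$, this proves \eqref{pb} for smooth solutions.

For general $u_0$, let $u^n$ be the smooth solution with data $P_nu_0$. These data converge to $u_0$ in $H^s$ and obey the same bounds $m$ and $B$. Hence the $u^n$ satisfy \eqref{pb} uniformly in $n$, and Theorem \ref{TK}(a) applies on successive subintervals of $[0,T]$ of one fixed length. It shows that the solution $u$ with data $u_0$ exists on $[0,T]$ and that $u^n\to u$ in $C([0,T];H^s)$. So $u$ satisfies \eqref{pb}. Uniqueness and continuous dependence on $[0,T]$ follow from the same finite iteration. \fim

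\begin{rema}\label{Rgap}
Neither \eqref{Fb} nor \eqref{pb} can hold uniformly as $\|u_0\|_{L^2}\uparrow\|Q\|_{L^2}$. Martel, Merle and Rapha\"el \cite{MMR} constructed an $H^1$ solution $U$ with $\|U\|_{L^2}=\|Q\|_{L^2}$ that blows up in finite time. By symmetry we may take this time to be positive. The data $(1-1/n)U(0)$ satisfy \eqref{SA} and converge to $U(0)$ in $H^1$. A bound independent of $n$ would, by the last paragraph of the proof and Theorem \ref{TK}(a), continue $U$ in $H^1$ beyond its blow-up time.
\end{rema}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices (1998), no. 5, 253--283.

\bibitem{CKSTT1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

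\bibitem{CKSTT2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{D1} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. 285 (2015), 1589--1618.

\bibitem{D2} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$ critical, nonlinear Schr\"odinger equation when $d=1$}, Amer. J. Math. 138 (2016), 531--569.

\bibitem{D3} B. Dodson, \emph{Global well-posedness and scattering for nonlinear Schr\"odinger equations with algebraic nonlinearity when $d=2,3$, $u_0$ radial}, arXiv:1405.0218.

\bibitem{D4} B. Dodson, \emph{Global well-posedness for the mass-critical nonlinear Schr\"odinger equation on $\mathbb{T}$}, arXiv:2607.02257.

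\bibitem{F} L. G. Farah, \emph{Global rough solutions to the critical generalized KdV equation}, J. Differential Equations 249 (2010), 1968--1985; arXiv:0908.0344.

\bibitem{FLP} G. Fonseca, F. Linares and G. Ponce, \emph{Global existence for the critical generalized KdV equation}, Proc. Amer. Math. Soc. 131 (2003), 1847--1855.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, arXiv:2205.12212.

\bibitem{K} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983), 93--128.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{KKSV} R. Killip, S. Kwon, S. Shao and M. Visan, \emph{On the mass-critical generalized KdV equation}, Discrete Contin. Dyn. Syst. 32 (2012), 191--221.

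\bibitem{MMR} Y. Martel, F. Merle and P. Rapha\"el, \emph{Blow up for the critical gKdV equation. II: Minimal mass dynamics}, J. Eur. Math. Soc. 17 (2015), 1855--1925.

\bibitem{MSWX} C. Miao, S. Shao, Y. Wu and G. Xu, \emph{The low regularity global solutions for the critical generalized KdV equation}, arXiv:0908.0782.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{T} T. Tao, \emph{Two remarks on the generalised Korteweg--de Vries equation}, Discrete Contin. Dyn. Syst. 18 (2007), 1--14.

\bibitem{TZ} L. Tu and Y. Zhou, \emph{Physical space proof of bilinear estimates and applications to nonlinear dispersive equations}, arXiv:2410.13656.

\bibitem{W} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{ZLL} L. Zhang, B. Liu and X. Li, \emph{Dynamics at and below the ground-state mass for the focusing mass-critical gKdV equation}, arXiv:2612.38846.

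\bibitem{SR} \emph{Scattering and soliton resolution for the $L^2$-critical gKdV equation below and near the ground-state mass}, preprint, arXiv:2612.48745.

\end{thebibliography}

\end{document}
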